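# The spectrum of the cosmological constant in trace-free Einstein cosmology with matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** In trace-free Einstein gravity the cosmological constant is an observable. Montesinos, Pérez-Lorenzana, Meza and Gonzalez obtained its spectrum for the empty Friedmann-Robertson-Walker (FRW) universe by quantizing in the conformal time, and left the case with matter open. We treat every finite mixture of barotropic fluids with bounded $p/\rho$ and bounded sound speed, for $k=0,\pm1$ and all self-adjoint boundary conditions. The spectrum is discrete if and only if there is a particle horizon or the curvature confines the motion, and the bound on the sound speed cannot be dropped. Any amount of dust or radiation therefore makes the spectrum discrete for all three geometries, and also unbounded below. We count the levels with a bounded error and give an exact quantization condition for flat universes with dust, radiation or stiff matter. When a fluid with $p=w\rho$, $w>-1/3$, is gradually removed from the closed universe, the vacuum levels reappear together with an additional ladder of spacing $6\hbar(1+3w)$. Finally, the vacuum Hamiltonian structure extends to a scalar field only if its potential is constant. For an inflaton with arbitrary potential, quantized in the four-volume time, the spectrum is the whole real line.

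## 1. Introduction

The trace-free equations of gravity,

$$R_{\mu\nu}-\tfrac14Rg_{\mu\nu}=\kappa^2\left(T_{\mu\nu}-\tfrac14Tg_{\mu\nu}\right),\tag{1}$$

go back to Einstein [1]. When the energy-momentum tensor is conserved, they imply that $\hat\Lambda=(R+\kappa^2T)/4$ is constant on each solution, and this quantity takes the place of the cosmological constant [2]. The trace-free Einstein tensor is not the variation of a local action for the metric alone [3], although diffeomorphism-invariant actions with further fields exist [4]. Since $\hat\Lambda$ depends on the initial data, it becomes an operator in the quantum theory, and one can ask which values it takes.

Montesinos, Pérez-Lorenzana, Meza and Gonzalez answered this question for the FRW metric without matter [5]. In the conformal time, the inverse scale factor moves in a quadratic potential with Hamiltonian $\hat\Lambda/6$. The spectrum is continuous for $k=0,-1$, while for $k=1$ it is

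$$\Lambda_n=6\hbar\left(2n+\tfrac32\right),\qquad n=0,1,2,\dots,\tag{2}$$

where $\hbar$ stands for $l_P^{-2}$ in their units. They posed the calculation with matter as an open problem. Spectra are also known for particular models of unimodular gravity, which uses the four-volume time [6] and a different Poisson bracket. These include the flat universe with a massless scalar field [7, 8], the flat universe with dust, whose spectrum is hydrogen-like [9], and the empty closed universe [10]. We know of no result with matter for the quantization of [5].

We first determine which matter the Hamiltonian formulation of [5] admits. It extends to barotropic fluids and to scalar fields with constant potential, but not to a scalar field with non-constant potential. Moreover, if the scale factor and the scalar fields are to be commuting configuration variables, $\hat\Lambda/6$ can generate only the four-volume time.

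Our main result is a necessary and sufficient condition for the spectrum to be discrete, valid for a class of fluids that is defined only by bounds on the equation of state. The operator to be studied is a Schrödinger operator whose potential may be unbounded below. For potentials tending regularly to $-\infty$, the alternative between discrete and continuous spectrum is classical [11], as is the study of the eigenvalue distribution [12], and we use the Liouville-Green method on which that work rests [13]. Our class also contains fluids for which $p/\rho$ has no limit and the potential changes sign infinitely often. After proving the criterion, we calculate the levels and show that (2) is only part of the spectrum that survives as the matter is removed.

## 2. Trace-free Einstein cosmology with matter in the conformal time

For the FRW metric with scale factor $a$, curvature $k\in\{0,\pm1\}$ and expansion rate $H=\dot a/a$, the equations of motion and the constant of motion are [2, 5]

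$$\dot H=\frac{k}{a^2}-\frac{\kappa^2}{2}(\rho+p),\qquad \dot\rho=-3H(\rho+p),\qquad \hat\Lambda=3\left(H^2+\frac k{a^2}\right)-\kappa^2\rho .\tag{3}$$

We use the conformal time, $d\eta=dt/a$, and the variables

$$X:=\frac1a,\qquad \Pi:=\frac{dX}{d\eta}=-H.\tag{4}$$

The canonical pair of [5] is $(Q,P)=(-X,-\Pi)$. The big bang $a=0$ lies at $X=\infty$. A dot denotes $d/dt$ and a prime denotes $d/dX$. The letter $C$ denotes positive constants, $f\asymp h$ means $C^{-1}h\le f\le Ch$, and $f_+=\max(f,0)$.

### 2.1. Perfect fluids

We consider finitely many separately conserved fluids with $\rho_j>0$ and continuously differentiable equations of state $p_j(\rho_j)$. We assume that, at all densities the fluids reach,

$$|p_j|\le C\rho_j,\qquad \left|\frac{dp_j}{d\rho_j}\right|\le C.\tag{5}$$

This includes $p=w\rho$ for every constant $w$, and every fluid obeying the dominant energy condition and $0\le dp/d\rho\le1$.

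The conservation law $X\rho_j'=3(\rho_j+p_j)$ determines $\rho_j(X)$ for all $X>0$ from the constant $\mu_j:=\rho_j|_{X=1}$, which measures the amount of fluid. It also gives $X^2\rho_j''=(2+3\,dp_j/d\rho_j)X\rho_j'$. We define

$$r(X):=\frac{\kappa^2}{3}\sum_j\rho_j(X),\qquad W(X):=r(X)-kX^2.\tag{6}$$

Then (5) implies, for some constant $B$,

$$|Xr'|+|X^2r''|\le Br,\qquad\text{and hence}\qquad r(Y)\le2^Br(X)\quad\text{for } X/2\le Y\le 2X.\tag{7}$$

*Hamiltonian formulation.* The first equation in (3) becomes $d\Pi/d\eta=W'/2$. Thus the evolution is generated by

$$\mathcal H=\tfrac12\left(\Pi^2-W\right)=\hat\Lambda/6,\qquad \{X,\Pi\}=1,\tag{8}$$

with the $\mu_j$ commuting with all variables. For one fluid this last property is forced by (8), because Hamilton's equations require $(\partial r/\partial\mu)\{X,\mu\}=(\partial r/\partial\mu)\{\Pi,\mu\}=0$, and $\partial r/\partial\mu>0$. Accordingly, the $\mu_j$ will be fixed numbers in the quantum theory.

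We write $\lambda:=\hat\Lambda/3$. The region $\lambda_1\le\lambda\le\lambda_2$ of the phase space has area

$$\mathcal A(\lambda_1,\lambda_2)=2\int_0^\infty\left[\sqrt{(\lambda_2+W)_+}-\sqrt{(\lambda_1+W)_+}\right]dX.\tag{9}$$

The integrand is at most $\sqrt{\lambda_2-\lambda_1}$, so convergence depends only on large $X$.

*Particle horizon and confinement.* Two conditions will be decisive:

$$\text{(PH)}\quad\int_1^\infty\frac{dX}{\sqrt{r(X)}}<\infty,\qquad\qquad\text{(C)}\quad\lim_{X\to\infty}W(X)=-\infty .$$

By (7), $\int_X^{2X}r^{-1/2}\ge2^{-B/2}X/\sqrt{r(X)}$. Hence (PH) implies $r/X^2\to\infty$ and $W\sim r$. Since $|dX/d\eta|=\sqrt{\lambda+W}$, the big bang is then at a finite conformal time, that is, there is a particle horizon. Condition (PH) holds as soon as one component has $p_j/\rho_j\ge w_0>-1/3$ for small $a$. Condition (C) requires $k=1$ and keeps every classical solution away from $a=0$.

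### 2.2. Inflaton and phantom

Consider instead scalar fields $\phi_i$ with a smooth potential $U$, where $\epsilon_i=1$ for the inflaton and $\epsilon_i=-1$ for the phantom. Put $c=\kappa^2/6$, $\sigma_i=a^3\dot\phi_i$ and $D=d/d\eta$. The equations of motion are

$$DX=\Pi,\quad D\Pi=-kX+3cX^5\sum_i\epsilon_i\sigma_i^2,\quad D\phi_i=X^2\sigma_i,\quad D\sigma_i=-\frac{\epsilon_i}{X^4}\frac{\partial U}{\partial\phi_i},\tag{10}$$

and

$$\mathcal H:=\frac{\hat\Lambda}6=\frac12\left(\Pi^2+kX^2\right)-c\Big(\frac12X^6\sum_i\epsilon_i\sigma_i^2+U\Big).\tag{11}$$

*Constant potential.* If $U=U_0$, then $\mathcal C_2=\sum_i\epsilon_i\sigma_i^2$ is conserved [5]. The variables $(X,\Pi)$ obey (8) with

$$r=\frac{\kappa^2}{3}\left(U_0+\tfrac12\mathcal C_2X^6\right).\tag{12}$$

*Non-constant potential.* For one scalar field, on an open set where $dU/d\phi\neq0$, there is no Poisson bracket for which $\{X,\Pi\}=1$ and $D=\{\,\cdot\,,\mathcal H\}$.

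In fact, the Jacobi identity would give $D\{f,h\}=\{Df,h\}+\{f,Dh\}$. From

$$0=D\{X,\Pi\}=6c\epsilon X^5\sigma\{X,\sigma\}$$

and continuity we get $\{X,\sigma\}=0$. Then $\Pi=\{X,\mathcal H\}=\Pi-c\,(dU/d\phi)\{X,\phi\}$ gives $\{X,\phi\}=0$. Applying $D$ to these two brackets yields $\{\Pi,\sigma\}=\{\Pi,\phi\}=0$. Therefore

$$0=D\{\Pi,\sigma\}=-4\epsilon X^{-5}\,\frac{dU}{d\phi},$$

which is a contradiction.

*Uniqueness of the clock.* One might try another bracket and another time $\tau$. Let $q^A=(\ln a,\phi_i)$, with at least one field, and let $dt=N(q)\,d\tau$ with $N>0$. If $\mathcal H$ generates the evolution in $\tau$ through a nondegenerate bracket with $\{q^A,q^B\}=0$, then $Na^3$ is locally constant. A related obstruction for the cosmic time is reported in [5].

To prove this, put $v=\dot q$, $G=\mathrm{diag}(1,-c\epsilon_i)$ and $V=k/(2a^2)-cU$. Then $\mathcal H=\frac12G(v,v)+V$, and (10) reads

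$$G_{AB}\dot v^B=-\partial_AV-3HG_{AB}v^B+3\,G(v,v)\,\partial_A\ln a .\tag{13}$$

As in [14], commuting coordinates imply a Lagrangian. By the Carathéodory-Jacobi-Lie theorem, the $q^A$ can be completed locally to canonical coordinates. The Legendre transformation is regular because $q$ and $u=dq/d\tau=Nv$ are also coordinates. It gives a Lagrangian $\mathcal L(q,u)$ for the equations of motion, with energy $\mathcal H$.

The Lagrangian $\mathcal L_0=G(u,u)/(2N^2)-V$ has the same energy, so $\mathcal L-\mathcal L_0$ is homogeneous of degree one in $u$. Now eliminate $du/d\tau$ from the Euler-Lagrange equations by means of (13). The terms coming from $\mathcal L-\mathcal L_0$ have degrees $1$ and $-1$ in $u$. Those coming from $\mathcal L_0$ add up to

$$G(v,v)\,\partial_Af-(v^C\partial_Cf)\,G_{AB}v^B,\qquad f:=\ln(Na^3),\tag{14}$$

which has degree $2$ and must therefore vanish by itself. So $\partial_Af$ is proportional to $G_{AB}v^B$ for an open set of vectors $v$. In two or more dimensions this forces $df=0$.

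Conversely, (14) shows that $\mathcal L_0$ is a Lagrangian for the system when $N=a^{-3}$. This is the four-volume time of [6]. In one dimension (14) vanishes identically, which explains why the vacuum theory admits many clocks.

## 3. Quantization with perfect fluids

The canonical quantization of (8) represents $\hat\Lambda$ by $3L$, where

$$L=-\hbar^2\frac{d^2}{dX^2}-W(X)\tag{15}$$

is initially defined on smooth functions of compact support in $L^2((0,\infty),dX)$. The rescaling $X\to\sqrt\hbar X$, $L\to\hbar L$ removes $\hbar$ and preserves our assumptions. We therefore set $\hbar=1$ in the proofs.

*Criterion for a discrete spectrum.* For fluids obeying (5), for each $k$, and for every self-adjoint extension of $L$, the following statements are equivalent:

1. The spectrum is discrete.
2. Either (PH) or (C) holds.
3. The area $\mathcal A(\lambda_1,\lambda_2)$ is finite for all $\lambda_1<\lambda_2$.

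Moreover, a boundary condition at $a=0$ is needed if and only if (PH) holds.

We use the following facts from Sturm-Liouville theory [15]. An endpoint is of *limit-circle* type if all solutions of $L\psi=\lambda\psi$ are square integrable near it. This property is unaffected by changing $\lambda$ or adding a bounded potential, and it holds exactly when the endpoint needs a boundary condition. The essential spectrum of any self-adjoint extension is the union of those of the problems on $(0,1)$ and $(1,\infty)$, and a limit-circle endpoint contributes none.

*The endpoint $X=0$.* Each $\rho_j$ solves an autonomous equation in $\ln X$ and is therefore monotone. On $(0,1]$, then, $W$ differs by a bounded function from a nonincreasing function $W_0\ge1$. For real solutions of $\psi''+W_0\psi=0$, the quantity $\psi^2+\psi'^2/W_0$ is nondecreasing, so $\psi$ is bounded near $0$. Thus $X=0$ is of limit-circle type, and only $X=\infty$ can produce essential spectrum.

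*Amplitude and phase.* Let $\psi$ be a real nonzero solution of $L\psi=\lambda\psi$. Where $\omega^2:=\lambda+W>0$, define $A>0$ and $\vartheta$ by

$$\psi=A\,\omega^{-1/2}\sin\vartheta,\qquad \psi'+\frac{\omega'}{2\omega}\psi=A\,\omega^{1/2}\cos\vartheta .\tag{16}$$

Differentiation gives the exact equations

$$\vartheta'=\omega+\mathcal E\sin^2\vartheta,\qquad(\ln A)'=-\mathcal E\sin\vartheta\cos\vartheta,\qquad \mathcal E:=\frac{5W'^2}{16\,\omega^5}-\frac{W''}{4\,\omega^3}.\tag{17}$$

We call $W$ *steep* if $W\to+\infty$ and $|XW'|+|X^2W''|\le CW$ for large $X$. By (7), $W$ is steep whenever $r/X^2\to\infty$. It is also steep if $k=-1$, or if $k=0$ and $r\to\infty$. For steep $W$ and large $X$,

$$|\mathcal E|\le CX^{-2}\omega^{-1}\qquad\text{wherever }\omega^2\ge W/2,\tag{18}$$

with $C$ independent of $\lambda$. Hence $\mathcal E$ is integrable at infinity, $A$ has a limit $A_\infty>0$, and

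$$\psi=A_\infty\,\omega^{-1/2}\left[\sin\Big(\int^X\omega+\text{const}\Big)+o(1)\right].\tag{19}$$

For steep $W$, the integral $\int^\infty\omega^{-1}$ converges exactly when (PH) holds. Indeed, by the argument given after (PH), its convergence implies $W/X^2\to\infty$, so either condition gives $W\sim r$.

The four cases below are exhaustive and prove the criterion.

### 3.1. Case: particle horizon

Here $W$ is steep and $\int^\infty\omega^{-1}<\infty$. By (19), all solutions are square integrable at infinity. Both endpoints are of limit-circle type, and the spectrum is discrete. The integrand of (9) is $O(r^{-1/2})$, so the areas are finite. The spectrum is unbounded below, because the expectation value of $L$ in a fixed bump function tends to $-\infty$ as the bump is translated to large $X$.

*Probability of a small universe.* For every normalized state in the domain of the extension, all times $\eta$ and all $\varepsilon\le1$,

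$$\mathrm{Prob}(a<\varepsilon)\le C\left(1+\langle\hat\Lambda^2\rangle\right)\int_{1/\varepsilon}^\infty\frac{dX}{\sqrt r}.\tag{20}$$

To see this, take real solutions $u_1,u_2$ of $Lu=0$ with $u_1u_2'-u_1'u_2=1$, and put $c_i=\Psi u_i'-\Psi'u_i$. Then $\Psi=c_2u_1-c_1u_2$ and $c_i'=u_iL\Psi$. The Sobolev inequality near $X=1$ and the Cauchy-Schwarz inequality give $|c_i|\le C(\|\Psi\|+\|L\Psi\|)$ on $[1,\infty)$. Both norms are conserved, and $|u_i|\le Cr^{-1/4}$, which proves (20).

This does not make the energy density finite. By (19), $\langle\rho\rangle=\infty$ in every eigenstate.

### 3.2. Case: confining curvature

Under (C), the potential $-W$ tends to $+\infty$. No boundary condition is needed at infinity, and the spectrum is discrete [15]. The integrand of (9) vanishes for large $X$, so the areas are finite. This is the mechanism behind (2).

### 3.3. Case: steep $W$ without particle horizon

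Now $\int^\infty\omega^{-1}=\infty$, so every area (9) is infinite. Since $(\omega^{-2})'=o(\omega^{-1})$, an integration by parts of the oscillating term in the square of (19) gives

$$\int_1^Y\psi^2\,dX\sim\frac{A_\infty^2}{2}\int^Y\frac{dX}\omega\qquad(Y\to\infty).$$

Thus no nonzero solution is square integrable. Furthermore, none is *subordinate*, that is, negligible in this norm compared with another solution.

The theorem of Gilbert and Pearson [16] concerns half-line operators with one regular endpoint. It states that the set of $\lambda$ without a subordinate solution carries no singular spectrum and is an essential support of the absolutely continuous spectrum. Applied on $(1,\infty)$, it shows that the spectrum of every extension of $L$ is $\mathbb R$.

If $\rho_j+p_j\ge0$ for all $j$, then $W$ is bounded near $0$ and the theorem applies on $(0,\infty)$. The spectrum is then purely absolutely continuous. Since the resolvent followed by restriction to $X<1/\varepsilon$ is compact, the Riemann-Lebesgue lemma gives $\mathrm{Prob}(a>\varepsilon)\to0$ as $\eta\to\pm\infty$, in every state. The contrast with (20) agrees with the distinction between slow and fast clocks proposed by Gotay and Demaret [17].

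### 3.4. Case: all remaining fluids

Suppose that $W$ is not steep and that (C) fails. Then $r/X^2$ does not tend to infinity. For a sufficiently large $M\ge1$, the closed sets $\{W\ge-M\}$ and $\{r\le MX^2\}$ are therefore both unbounded. They cover the half-line, because $r>MX^2$ implies $W>0$. By connectedness they meet at points $X_j\to\infty$.

Put $q=W+M+1$ and $\ell_j^2=q(X_j)+q'(X_j)^2$. By (7), there is a $K\ge1$, independent of $j$, such that

$$1\le\ell_j\le KX_j,\qquad |q''|\le K\quad\text{on }[X_j/2,2X_j].$$

Let $J_j$ be the interval of points $X_j\pm s\ell_j$ with $1/(4K)\le s\le1/(2K)$, where the sign is chosen so that $\pm q'(X_j)\ge0$. Since $\ell_j\ge|q'(X_j)|$, Taylor's formula gives on $J_j$

$$\frac{3\ell_j^2}{16K}\le\left(s-\tfrac12Ks^2\right)\ell_j^2\le q\le2\ell_j^2,\qquad |q'|\le2\ell_j.\tag{21}$$

Thus $|J_j|\asymp\ell_j$, and $\omega=\sqrt q$ satisfies $\omega\asymp\ell_j$ and $|\omega'|\le C$ on $J_j$.

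Let $\chi_j$ be a fixed bump function, rescaled to $J_j$ and normalized, and set $\Psi_j=\chi_j\exp(i\int\omega)$. Then

$$\|(L-M-1)\Psi_j\|=\|\chi_j''+2i\omega\chi_j'+i\omega'\chi_j\|\le C.$$

Along a subsequence the $\Psi_j$ have disjoint supports. They form an orthonormal sequence with bounded $\|L\Psi_j\|$, so no extension has compact resolvent, and the spectrum is not discrete. In particular, infinity is not of limit-circle type. By (21), each $J_j$ contributes at least a fixed positive amount to $\mathcal A(M+1,M+2)$, which is therefore infinite. This completes the proof of the criterion.

*Observation.* The bound on the sound speed in (5) cannot be omitted. Appendix B gives a fluid with $|p|<0.9\rho$ and $\rho\asymp a^{-3}$ whose spectrum is not discrete.

## 4. Levels of the cosmological constant

In this section we assume (PH), $\rho_j+p_j\ge0$ for all $j$, and $\liminf_{a\to0}p/\rho>-1$. These conditions hold for any mixture of dust, radiation and stiff matter. Then $W$ is bounded near $0$, and we impose $\psi(0)=0$ as in [5].

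### 4.1. Arbitrary $k$

Let $\psi_\lambda$ be the solution with $\psi_\lambda(0)=0$ and $\psi_\lambda'(0)=1$. By (17), its phase crosses multiples of $\pi$ only upwards. We choose the branch for which the integer part of $\vartheta(X)/\pi$ is the number of zeros of $\psi_\lambda$ in $(0,X]$, and define

$$\Sigma(X):=\int_0^X\sqrt{W_+},\qquad\delta(\lambda):=\lim_{X\to\infty}\left[\vartheta(X)-\Sigma(X)\right].\tag{22}$$

The limit exists by (18) and (PH), since $\omega-\sqrt W=\lambda/(\omega+\sqrt W)$. The convergence of the phase and of the amplitude is locally uniform in $\lambda$, so $\delta$ and $A_\infty$ are continuous. Moreover,

$$\psi_\lambda=A_\infty W^{-1/4}\left[\sin(\Sigma+\delta)+o(1)\right],\qquad\psi_\lambda'=A_\infty W^{1/4}\left[\cos(\Sigma+\delta)+o(1)\right].\tag{23}$$

*Quantization condition.* A self-adjoint boundary condition at infinity requires the Wronskian with a fixed real nonzero solution of $Lu=0$ to tend to zero [15]. That solution has the form (23) with some phase $\theta\in[0,\pi)$, and every $\theta$ occurs. The limit of the Wronskian is proportional to $\sin(\delta-\theta)$. The eigenvalues $\Lambda_n=3\lambda_n$ are therefore given by

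$$\delta(\lambda_n)=\theta+n\pi,\qquad n\in\mathbb Z.\tag{24}$$

Green's identity and (23) give

$$(\lambda-\tilde\lambda)\int_0^\infty\psi_\lambda\psi_{\tilde\lambda}\,dX=A_\infty(\lambda)A_\infty(\tilde\lambda)\sin\left[\delta(\lambda)-\delta(\tilde\lambda)\right].$$

Hence $d\delta/d\lambda=\|\psi_\lambda\|^2/A_\infty^2>0$.

*Asymptotics of the phase.* In terms of the classical action

$$S(\lambda):=\int_0^\infty\left[\sqrt{(\lambda+W)_+}-\sqrt{W_+}\right]dX,$$

we have

$$\delta(\lambda)-S(\lambda)\longrightarrow\begin{cases}0,&\lambda\to+\infty,\\ \pi/4,&\lambda\to-\infty.\end{cases}\tag{25}$$

For the first limit, fix a large $X_0$. On $[0,X_0]$, the angle defined by $\tan\vartheta_0=\sqrt\lambda\,\psi_\lambda/\psi_\lambda'$ and $\vartheta_0(0)=0$ obeys $\vartheta_0'=\sqrt\lambda+\lambda^{-1/2}W\sin^2\vartheta_0$. Thus $\vartheta_0(X_0)=\int_0^{X_0}\omega+o(1)$. By (16), $\vartheta(X_0)-\vartheta_0(X_0)\to0$. By (18), $\int_{X_0}^\infty|\mathcal E|\le C\lambda^{-1/2}$. Integrating (17) gives the claim. The second limit involves a turning point and is proved in appendix A.

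*Number of levels.* By monotone convergence, $S\to\pm\infty$ as $\lambda\to\pm\infty$. So $\delta$ maps $\mathbb R$ bijectively onto $\mathbb R$, and (24) has exactly one solution for each $n$. Every real number, including zero, is an eigenvalue for exactly one $\theta$. Since $\delta-S$ is continuous and has finite limits, it is bounded. Restoring $\hbar$, we obtain for all $\alpha<\beta$

$$\left|\,\#\{n:\alpha\le\lambda_n\le\beta\}-\frac{\mathcal A(\alpha,\beta)}{2\pi\hbar}\right|\le C,\tag{26}$$

with $C$ independent of $\alpha$, $\beta$ and $\theta$.

*Large quantum numbers.* Suppose that $r\sim gX^\nu$ as $X\to\infty$, with $\nu=3(1+w)>2$. Then, as $n\to\infty$,

$$\Lambda_{\pm n}\sim\pm3\left(\frac{\pi\hbar\,g^{1/\nu}\,n}{I_\pm}\right)^{\frac{2\nu}{\nu+2}},\qquad I_+=\frac{\Gamma(\frac1\nu)\,\Gamma(\frac12-\frac1\nu)}{(\nu+2)\sqrt\pi},\qquad I_-=I_+\sin\frac\pi\nu .\tag{27}$$

In fact, put $X=(|\lambda|/g)^{1/\nu}y$ in $S$. The rescaled integrand is bounded by $C\min(1,y^{-\nu/2})$, so dominated convergence gives $S\sim\pm I_\pm g^{-1/\nu}|\lambda|^{(\nu+2)/2\nu}$, with the same constants as for $W=X^\nu$. Differentiating $S$ in that case gives

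$$I_+=\frac{\nu}{\nu+2}\int_0^\infty\frac{dy}{\sqrt{y^\nu+1}},\qquad I_-=\frac{\nu}{\nu+2}\int_1^\infty\frac{dy}{\sqrt{y^\nu-1}} .$$

These are beta integrals, and (27) follows from (24) and (25). The levels grow as $n^{6/5}$ for dust, $n^{4/3}$ for radiation and $n^{3/2}$ for stiff matter, whatever $k$ and $\theta$ are.

### 4.2. Case: $k=0$ with one fluid

Let $W=gX^\nu$ with an integer $\nu\ge3$, which covers dust, radiation and stiff matter. Let $E_j>0$ be the Dirichlet eigenvalues of the ordinary anharmonic oscillator $-\hbar^2d^2/dX^2+gX^\nu$ on the half-line. Then the eigenvalues of the cosmological constant are exactly the solutions of

$$\frac{\nu\pi}{4(\nu+2)}+\sum_j\arg\left(1-e^{-2\pi i/(\nu+2)}\frac{\Lambda}{3E_j}\right)=\theta\pmod\pi .\tag{28}$$

The proof uses the complex rotation familiar from exact quantization [18, 19]. By scaling, we may take $g=\hbar=1$. Sibuya [18] showed that $-d^2y/dx^2+x^\nu y=Ey$ has a solution $y(x,E)$, entire in both variables, with

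$$y\sim x^{-\nu/4}\exp\left(-\tfrac{2}{\nu+2}x^{(\nu+2)/2}\right)\qquad\text{for }|\arg x|<\tfrac{3\pi}{\nu+2},$$

and that $y(0,E)$ has order $\frac12+\frac1\nu<1$. Its zeros are the $E_j$, and they are simple. Hadamard's theorem gives $y(0,E)=y(0,0)\prod_j(1-E/E_j)$, with $y(0,0)$ real.

Put $\zeta=e^{i\pi/(\nu+2)}$ and $J(X)=\zeta^{-\nu/4}y(X/\zeta,\zeta^2\lambda)$. This function solves $LJ=\lambda J$ and behaves as $W^{-1/4}e^{i\Sigma}$ at infinity. Since $\psi_\lambda$ is proportional to $\mathrm{Im}[\overline{J(0)}J(X)]$, we have $\delta=-\arg J(0)$ modulo $\pi$. Inserting the product into (24) gives (28).

### 4.3. Case: $k=1$ and the vacuum limit

Let $W=gX^\nu-X^2$ with any $\nu=3(1+w)>2$, and fix $\theta$. As $g\to0$, the spectrum converges to the union of the two sequences

$$6\hbar\left(2n+\tfrac32\right),\quad n=0,1,\dots,\qquad\text{and}\qquad6\hbar(1+3w)\left(j+\frac\theta\pi-\frac14\right),\quad j\in\mathbb Z.\tag{29}$$

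More precisely, take a bounded interval whose endpoints belong to neither sequence. For small $g$, it contains as many eigenvalues as it contains terms of the two sequences together.

To prove this, fix $\lambda$ different from the vacuum values $4n+3$, and let $m(\lambda)$ be the number of those values below $\lambda$. By Sturm's oscillation theorem, the solution $\psi_\lambda$ for $g=0$ has $m(\lambda)$ zeros in $(0,\infty)$. It is not square integrable. Hence there is a point $X_1$, beyond all its zeros and with $X_1^2>|\lambda|+1$, at which $\psi_\lambda\psi_\lambda'>0$. Otherwise $|\psi_\lambda|$ would eventually be nonincreasing with $|\psi_\lambda|''\ge|\psi_\lambda|$, and so would be square integrable. By continuity, the number of zeros in $(0,X_1]$ and the inequality at $X_1$ persist for small $g$.

Put $X_*=g^{-1/(\nu-2)}$ and $y=X/X_*$, so that $W=X_*^2(y^\nu-y^2)$. For small $g$, the function $\lambda+W$ has exactly one zero $X_t>X_1$, and $X_t/X_*\to1$. It is negative on $[X_1,X_t)$, so $\psi_\lambda\psi_\lambda'$ remains positive there. Appendix A then gives

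$$\delta(\lambda)=\pi m(\lambda)+\frac\pi4+\lim_{X\to\infty}\left[\int_{X_t}^X\sqrt{\lambda+W}-\int_{X_*}^X\sqrt W\right]+o(1).$$

Let $y_s$ be the zero of $sX_*^{-2}+y^\nu-y^2$ near $1$. The limit in this formula equals

$$\frac12\int_0^\lambda ds\int_{y_s}^\infty\frac{dy}{\sqrt{sX_*^{-2}+y^\nu-y^2}}\ \xrightarrow[\,g\to0\,]{}\ \frac\lambda2\int_1^\infty\frac{dy}{y\sqrt{y^{\nu-2}-1}}=\frac{\pi\lambda}{2(\nu-2)},$$

where dominated convergence applies after the shift $y\to y+y_s$. Therefore

$$\lim_{g\to0}\delta(\lambda)=\pi m(\lambda)+\frac\pi4+\frac{\pi\lambda}{2(\nu-2)}.\tag{30}$$

Since $\delta$ is increasing, the number of eigenvalues in $(\alpha,\beta)$ is the number of points of $\theta+\pi\mathbb Z$ between $\delta(\alpha)$ and $\delta(\beta)$. The first term of (30) counts the first sequence in (29), and the other two terms count the second. This proves the claim.

The first sequence is (2). The second corresponds to the small universes that start at a big bang and recollapse. Their expansion lasts a conformal time tending to $\pi/(1+3w)$ as $g\to0$, so their levels remain however little matter is present.

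## 5. Quantization with inflaton and phantom

### 5.1. Case: constant potential

We quantize $(X,\Pi)$ in the conformal time at fixed $\mathcal C_2$, using (12). The constant $U_0$ only shifts the spectrum by $-\kappa^2U_0$. If $\mathcal C_2>0$, the fields act as stiff matter, and sections 3.1 and 4 apply with $\nu=6$ and $g=\kappa^2\mathcal C_2/6$. If $\mathcal C_2<0$, then $-W\to+\infty$, so the spectrum is discrete and bounded below. Thus the spectrum is discrete for every $k$ whenever $\mathcal C_2\ne0$. For $\mathcal C_2=0$ it is the shifted vacuum spectrum.

### 5.2. Case: arbitrary potential

Following section 2.2, we use the four-volume time and the Lagrangian $\mathcal L_0$. With $x=a^3/3$, canonical quantization in $L^2(dx\prod_id\phi_i)$ gives

$$\hat\Lambda=-3\,\partial_x^2+\frac{2}{\kappa^2x^2}\sum_i\epsilon_i\,\partial_{\phi_i}^2+\frac{3k}{(3x)^{2/3}}-\kappa^2U.\tag{31}$$

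On smooth functions of compact support this operator is real and symmetric, so it has self-adjoint extensions. If an inflaton $\phi_1$ is present, every extension has spectrum $\mathbb R$, for every $U$ and $k$.

Indeed, for a bump function $\chi$ and real numbers $\xi,\beta$, take

$$\Psi_j=\chi\!\left(\frac{x-j^2}{j}\right)\prod_i\chi(j\phi_i)\;e^{i(\xi x+\beta j^2\phi_1)} .$$

On its support, $x/j^2\to1$ and $U\to U(0)$ uniformly. The terms of $\hat\Lambda\Psi_j$ that contain derivatives of $\chi$ have norm $O(j^{-1})\|\Psi_j\|$. Hence $\|(\hat\Lambda-\Lambda)\Psi_j\|/\|\Psi_j\|\to0$ for

$$\Lambda=3\xi^2-\frac{2\beta^2}{\kappa^2}-\kappa^2U(0).$$

These values cover $\mathbb R$, and Weyl's criterion gives the claim.

## 6. Conclusions

We have extended the spectrum of the cosmological constant found in [5] from the vacuum to all mixtures of barotropic fluids obeying (5). The spectrum is discrete exactly when every bounded range of $\hat\Lambda$ occupies a finite area of the phase space. This happens for one of two reasons: confinement by the curvature, as in the vacuum, or a particle horizon.

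Ordinary matter changes two conclusions of the vacuum theory. Discreteness no longer requires a closed universe. Positivity is lost for every boundary condition, and (29) shows that it does not return as the amount of matter tends to zero. The choice of clock also matters: flat dust has a purely discrete spectrum here, whereas in the four-volume time its positive spectrum is continuous [9].

These results have limits. They refer to fixed amounts of each fluid, and nothing in the model selects the angle $\theta$, so they do not predict the observed value of $\Lambda$. The obstruction to a conformal-time formulation needs no assumption beyond (8) for one scalar field, but for several fields we assumed a nondegenerate bracket with commuting configuration variables. Finally, like that of [5], our quantization is tied to a clock. It remains to be seen whether a quantization of the covariant actions [4] selects a clock or a boundary condition at the big bang.

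## Appendix A. The phase at a turning point

Consider a family of equations $\psi''+q\psi=0$ with real solutions $\psi$. Each has a point $X_t$ with $q(X_t)=0$ and $F:=q'(X_t)>0$. Suppose that $F^{1/3}X_t\to\infty$ along the family and that, with a fixed $C$:

- (a) $q<0$ and $\psi\psi'>0$ on $[X_t/2,X_t)$;
- (b) $|q''|\le CF/X_t$ on $[X_t/2,2X_t]$, and $q'\ge F/C$ on $[X_t,2X_t]$;
- (c) $q'\ge0$ and $|Xq'|+|X^2q''|\le Cq$ on $[2X_t,\infty)$.

If $\psi$ has $m$ zeros in $(0,X_t)$, then the phase (16), with $\omega=\sqrt q$, satisfies

$$\lim_{X\to\infty}\left[\vartheta(X)-\int_{X_t}^X\sqrt q\right]=m\pi+\frac\pi4+o(1).\tag{A.1}$$

To prove this, put $z=F^{1/3}(X-X_t)$. By (b), $F^{-2/3}q\to z$ locally uniformly, together with its first derivative. Normalize $\psi$ so that $(\psi,d\psi/dz)$ is a unit vector at $z=0$ with $\psi>0$. Every subsequence then has a further subsequence converging locally in $C^1$ to a nonzero solution of $d^2\psi/dz^2+z\psi=0$. By (a), this limit is nonnegative and nondecreasing for $z\le0$, and hence bounded there. It must be the normalized positive multiple of $\mathrm{Ai}(-z)$, so the whole family converges to it.

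As $z\to\infty$, we have $\mathrm{Ai}(-z)=\pi^{-1/2}z^{-1/4}[\sin(\frac23z^{3/2}+\frac\pi4)+o(1)]$. The corresponding formula holds for the derivative, and the $n$th zero has phase $n\pi+o(1)$ [13]. Therefore, at a fixed $z=Z>0$, the quantity $\vartheta-\int_{X_t}\sqrt q-m\pi$ converges along the family to a number that tends to $\pi/4$ as $Z\to\infty$.

It remains to bound $\int|\mathcal E|$ beyond $z=Z$. On $(X_t,2X_t]$, condition (b) gives $q\asymp F(X-X_t)$, and so $|\mathcal E|\le CF^{-1/2}(X-X_t)^{-5/2}$. This range contributes at most $CZ^{-3/2}$. On $[2X_t,\infty)$, conditions (b) and (c) give $q\ge FX_t/C$ and $|\mathcal E|\le CX^{-2}q^{-1/2}$. This range contributes at most $C(F^{1/3}X_t)^{-3/2}$. Taking first the limit along the family and then $Z\to\infty$ proves (A.1).

*Application to (25).* The assumptions of section 4 give $XW'\ge bW>0$ for large $X$ and some $b>0$. As $\lambda\to-\infty$, the function $q=\lambda+W$ therefore has a single zero $X_t\to\infty$, with $F\asymp|\lambda|/X_t$. Thus $FX_t^3\to\infty$. Since $q<0$ on $(0,X_t)$, condition (a) holds and $m=0$. Condition (b) follows from steepness and $W\asymp|\lambda|$ on $[X_t/2,2X_t]$. Condition (c) follows from steepness and $q\ge(1-2^{-b})W$ for $X\ge2X_t$. Then (A.1) is the second limit in (25).

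*Application to section 4.3.* Here $q=\lambda+X_*^2(y^\nu-y^2)$ with $X_*\to\infty$, $X_t/X_*\to1$ and $F\sim(\nu-2)X_*$. Condition (a) was shown in that section. Conditions (b) and (c) hold because $y^\nu-y^2$ has a positive derivative on a neighborhood of $[1,\infty)$ and is comparable to $y^\nu$ for $y\ge3/2$.

## Appendix B. A fluid with unbounded sound speed

We let the pressure oscillate in resonance with a wave function. The idea of resonant potentials is due to von Neumann and Wigner [20], and examples in which classical and quantum completeness differ were given by Rauch and Reed [21].

Take $k=0$ and $s=\ln X\ge1$. Define $b(s)=\frac35s\sin(\frac12\ln s)$ and $\beta=4\,db/ds$. Then $|\beta|\le6/\sqrt5<2.7$, and $d\beta/ds$ is bounded. Solve

$$\frac{d\ln r}{ds}=n:=3-\beta\cos2\gamma,\qquad\frac{d\gamma}{ds}=X\sqrt r+\frac n4\sin2\gamma,\qquad\frac{d\ln A^2}{ds}=-n\cos^2\gamma,\tag{B.1}$$

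with $r=A=1$ and $\gamma=0$ at $s=1$. Continue $r$ smoothly to $s<1$, keeping $|n-3|<2.7$. Since $r$ is strictly increasing, it describes a barotropic fluid with $p/\rho=n/3-1$, so $|p|<0.9\rho$. Differentiation shows that $\psi=A\sin\gamma$ satisfies $\psi'=A\sqrt r\cos\gamma$ and $L\psi=0$ for $s\ge1$.

Both $1/(X\sqrt r)$ and its $s$-derivative are $O(e^{-s})$. An integration by parts using (B.1) then shows that $\int^\infty f\cos2\gamma\,ds$ and $\int^\infty f\cos4\gamma\,ds$ converge whenever $f$ and $df/ds$ are bounded. Because

$$n\cos^2\gamma=\frac32-\frac\beta4+\frac{3-\beta}{2}\cos2\gamma-\frac\beta4\cos4\gamma,$$

it follows that

$$r\asymp X^3,\qquad A^2\asymp X^{-3/2}e^{b}.$$

In particular, (PH) holds.

Let $Y_j\to\infty$ be the successive points where $\sin(\frac12\ln s)=-1$, and let $Z_j\in(Y_j,Y_{j+1})$ be the points where it equals $1$. Choose cutoffs $\chi_j$, with fixed rescaled profiles, that rise from $0$ to $1$ on $[Y_j,2Y_j]$ and fall back to $0$ on $[Y_{j+1},2Y_{j+1}]$. Then, for large $j$,

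$$\|L(\chi_j\psi)\|^2=\|2\chi_j'\psi'+\chi_j''\psi\|^2\le CY_j^{-1/10},\qquad\|\chi_j\psi\|^2\ge\int_{Z_j}^{2Z_j}\psi^2\,dX\asymp Z_j^{1/10}.$$

By Weyl's criterion, $0$ belongs to the essential spectrum of every self-adjoint extension of $L$.
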